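# CRITICAL TEMPERATURE OF PAIR CONDENSATION IN A SPIN-ORBIT-COUPLED BOSE GAS: CHANNEL MIXING AND THERMAL DISSOCIATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the critical temperature of pair condensation in a two-component Bose gas with isotropic spin-orbit coupling. The two-body bound-state equation is obtained in closed form at every center-of-mass momentum. Motion mixes the inter- and intra-species channels, so the molecular mass depends on both scattering lengths. At the parameters proposed for experiments, the dilute-limit critical temperature is $0.42$ of the ideal-gas value rather than $0.12$. For weak interactions we go beyond the ideal molecular gas and find a crossover from the $n^{2/3}$ law to a logarithmic density dependence. In the latter regime, corrections to Hartree-Fock-Bogoliubov theory are small at every order. Within that theory we prove, in an explicit density range, that the transition is continuous and is not preceded by ferromagnetism or atomic condensation.

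## 1. Introduction

Bosonic analogues of the Bardeen-Cooper-Schrieffer (BCS) state have been discussed since 1958 [1,2]. They are hard to realize because the attraction that binds pairs also tends to collapse the gas [3]. Spin-orbit coupling (SOC) offers a way around this difficulty, since it enhances the low-energy density of states and lets an arbitrarily weak attraction bind two atoms [4]. One- and two-dimensional SOC have been produced in Bose gases [5], and a scheme for isotropic three-dimensional SOC has been proposed [6].

For Rashba SOC, pair condensation was studied in Refs. [7,8], and a competing ferromagnetic instability was found in Ref. [9]. For isotropic SOC, Luo and Yin proposed an inter-species pairing state stabilized by intra-species repulsion [10]. They then computed the molecular masses numerically and obtained $T_c=0.12T_a$, where $T_a$ is the condensation temperature of the ideal atomic gas without SOC [11].

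Iskin [12] derived the masses in the weak- and strong-binding limits and computed the saddle-point pairing temperature numerically. In that work the intra-species interaction enters only as a Hartree shift, and pairing is assumed to prevail over competing orders. A mass formula for all couplings is known for the single-channel fermion problem [13].

In the following we first solve the three-channel boson problem and obtain the dilute-limit critical temperature in closed form. We then turn to weak interactions, where we estimate the corrections to mean-field theory and compare pairing with its competitors. Finally we give an equation for $T_c$ that connects the molecular regime to the regime dominated by unpaired atoms.

## 2. Pair condensation in a Bose gas with SOC

### 2.1 Model

We set $\hbar=m=k_B=1$, where $m$ is the atomic mass. The Hamiltonian is

$$
H=\sum_{\bf k}c^\dagger_{\bf k}\Big(\frac{k^2}{2}+\kappa\,{\bf k}\cdot\boldsymbol\sigma\Big)c_{\bf k}
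+\int d^3r\Big[\frac g2\sum_\rho\psi_\rho^{\dagger2}\psi_\rho^2+g'\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow\Big].\tag{1}
$$

The scattering lengths are $a=a_{\uparrow\uparrow}=a_{\downarrow\downarrow}$ and $a'=a_{\uparrow\downarrow}$. With a cutoff $\Lambda$ on the relative momentum, $1/g=1/(4\pi a)-\Lambda/(2\pi^2)$, and likewise for $g'$. The lower helicity branch has its minimum $-\kappa^2/2$ on the sphere $k=\kappa$. As in Ref. [11], the total density is $2n$ and $T_a=2\pi[n/\zeta(3/2)]^{2/3}$.

### 2.2 Dispersion of a diatomic molecule with SOC

Consider two atoms with momenta ${\bf k}_{1,2}={\bf q}/2\pm{\bf k}$ and total energy $E=-\kappa^2-\gamma^2$, where $\gamma>0$. A contact interaction between bosons acts only in the spin triplet. Bound states therefore satisfy

$$
\det\Big[{\rm diag}\Big(\frac1a,\frac1{a'},\frac1a\Big)-F\Big]=0,\qquad
F=\frac{2\Lambda}{\pi}-4\pi\int^\Lambda\!\frac{d^3k}{(2\pi)^3}\frac1{H_0-E}.\tag{2}
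$$

Here $H_0$ is the free two-atom Hamiltonian and the basis is $S_z=1,0,-1$. By rotational symmetry about $\bf q$, the matrix $F$ is diagonal in $j=\hat{\bf q}\cdot{\bf S}$. We call its eigenvalues $F_0$ and $F_\pm$.

Let $p_i=\pm k_i$ carry the sign of the helicity of atom $i$, so that its spin projector is $(1+{\bf k}_i\cdot\boldsymbol\sigma/p_i)/2$. Put $p_{1,2}=u\pm v$ and $Q=q/2$. The components of $\bf k$ along and transverse to $\bf q$, and the measure, are given by

$$
k_\parallel=\frac{uv}Q,\qquad k_t^2=\frac{(u^2-Q^2)(Q^2-v^2)}{Q^2},\qquad d^3k=\frac{2\pi}Q|p_1p_2|\,du\,dv .
$$

The energy denominator becomes $(u+\kappa)^2+v^2+\gamma^2$. The weights of the triplet states in a product of helicity states are

$$
W_0=\frac14\Big(1-\frac{k_t^2+k_{1\parallel}k_{2\parallel}}{p_1p_2}\Big)=\frac{v^2(u^2-Q^2)}{2Q^2p_1p_2},
$$

$$
W_\pm=\frac14\Big(1\pm\frac{k_{1\parallel}}{p_1}\Big)\Big(1\pm\frac{k_{2\parallel}}{p_2}\Big)=\frac{(u\pm Q)^2(Q^2-v^2)}{4Q^2p_1p_2}.
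$$

The four helicity combinations fill two regions: $|v|<Q<|u|$, where $p_1p_2>0$, and $|u|<Q<|v|$, where $p_1p_2<0$. Adding and subtracting the central square turns them into two complete strips. As $\Lambda\to\infty$,

$$
F_j=\frac{2\Lambda}\pi-\frac1{\pi Q}\Big[\int_{-Q}^Q\!dv\!\int_{-\Lambda}^{\Lambda}\!du-\int_{-Q}^Q\!du\!\int_{-\Lambda}^{\Lambda}\!dv\Big]\frac{p_1p_2W_j}{(u+\kappa)^2+v^2+\gamma^2}.
$$

Each inner integrand is a quadratic polynomial times a Lorentzian. The terms in $\Lambda$ cancel, leaving

$$
\begin{aligned}
F_0&=\frac12\int_{-1}^1dt\Big[t^2\,\frac{b^2+Q^2-\kappa^2}{b}+(1-t^2)\,c\Big],\\
F_\pm&=\frac14\int_{-1}^1dt\Big[(1-t^2)\frac{b^2-(\kappa\mp Q)^2}{b}+(1\pm t)^2\,\frac{c^2+Q^2}{c}\Big],
\end{aligned}\tag{3}
$$

where $b^2=\gamma^2+Q^2t^2$ and $c^2=\gamma^2+(\kappa+Qt)^2$. These integrals are elementary. At $\kappa=0$ all three equal $\sqrt{\gamma^2+Q^2}$, as Galilean invariance requires.

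Let $\eta=1/a-1/a'\neq0$ and $d_j=F_j-1/a'$. The diagonal matrix in Eq. (2) equals $1/a$ minus $\eta$ times the projector on $S_z=0$. The rank-one determinant formula then gives the exact dispersion relation

$$
\frac{d_0\cos^2\theta}{1-d_0/\eta}+\frac{\sin^2\theta}{2}\sum_\pm\frac{d_\pm}{1-d_\pm/\eta}=0,\tag{4}
$$

where $\theta$ is the angle between $\bf q$ and the $z$ axis.

At $q=0$ we recover the known equation [10,12] for the binding energy $E_b=\gamma^2$. With $s=\sqrt{\kappa^2+\gamma^2}$ and $w=\gamma/s$, it reads

$$
\frac1{\kappa a'}=\frac{2w^2+2w-1}{3w\sqrt{1-w^2}}.\tag{5}
$$

From here on $\gamma$, $s$ and $w$ refer to this solution. Expanding Eq. (3) gives

$$
d_j=-D(E_{\bf q}-E_0)+j\lambda q+\tfrac14C_{|j|}q^2+\dots,
$$

with

$$
D=\frac{s^2(1+2w^3)}{6\gamma^3},\qquad \lambda=\frac{\kappa(2+w)}{6\gamma},
$$

$$
C_0=\frac{13}{30\gamma}+\frac{\kappa^2}{10\gamma^3}+\frac{\gamma^2}{15s^3},\qquad
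C_1=-\frac3{10\gamma}+\frac{\kappa^2}{30\gamma^3}+\frac2{3s}+\frac{2\gamma^2}{15s^3}.
$$

In Eq. (4) the terms linear in $q$ cancel, but their squares contribute $\lambda^2q_\perp^2/\eta$. Thus $E_{\bf q}=E_0+q_z^2/2m_z^*+q_\perp^2/2m_\perp^*$, with $m_z^*=2D/C_0$ and $m_\perp^*=2D/(C_1+4\lambda^2/\eta)$. Explicitly,

$$
m_z^*=\frac{10(1+2w^3)}{3+10w^2+2w^5},\qquad
m_\perp^*=\frac{10(1+2w^3)}{1-10w^2+20w^3+4w^5+X},\tag{6}
$$

$$
X=\frac{10}3(1-w^2)(2+w)^2\,\frac{\gamma}{1/a-1/a'}.\tag{7}
$$

The term $X$ arises because a molecule moving in the plane acquires $\uparrow\uparrow$ and $\downarrow\downarrow$ components.

Setting $X=0$ gives $(m_z^*,m_\perp^*)=(10/3,10)$ as $a'\to0^-$, $(2.91,14.2)$ at $\kappa a'=-1.49$, $(2.52,16.5)$ at resonance, and $(2,2)$ as $a'\to0^+$. These reproduce all the values quoted in Ref. [11], which therefore correspond to $a=0$.

### 2.3 Critical temperature in the dilute limit

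An ideal gas of these molecules condenses at $T_c=T_a/\bar m$, where $\bar m=(m_z^*m_\perp^{*2})^{1/3}$, provided both masses are positive. The quadratic dispersion requires $T_c\ll\min(E_b,|\eta|/D)$, which holds as $n\to0$. Hence

$$
\boxed{\;\frac{T_c}{T_a}=\frac{(3+10w^2+2w^5)^{1/3}\,(1-10w^2+20w^3+4w^5+X)^{2/3}}{10(1+2w^3)}\;}\tag{8}
$$

For $a'<0<a$, the critical temperature increases strictly with $a$. At $\kappa a'=-1.49$, Eq. (5) gives $w=0.2265$ and $\gamma=0.2326\kappa$, and we obtain:

| $\kappa a$ | $0$ | $0.13$ | $1$ | $4.02$ |
|---|---|---|---|---|
| $m_\perp^*/m$ | 14.2 | 8.84 | 3.52 | 2.18 |
| $T_c/T_a$ | 0.120 | 0.164 | 0.302 | 0.416 |

The last column is the parameter set proposed in Ref. [10]. The repulsion introduced there for stability also raises $T_c$ by a factor of $3.5$. For $^{87}$Rb with $2n=2\times10^{17}\,{\rm m}^{-3}$, we find $T_a=4.0$ nK and $T_c=1.7$ nK.

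For $a>0$ the zero-range model also contains deeper intra-species molecules. As in Refs. [10,11], Eq. (8) refers to a gas equilibrated within the inter-species branch, whose lifetime we do not calculate.

### 2.4 Accuracy of mean-field theory at weak coupling

We now take $a'<0$ and let $\epsilon=\kappa|a'|\to0$ at fixed $\alpha=a/|a'|>1$. Then $\gamma\simeq\kappa\epsilon/3$, and both couplings are of order $\gamma/\kappa^2$. We cut off momenta smoothly at a fixed multiple of $\kappa$. The bare couplings then equal $4\pi a$ and $4\pi a'$ up to relative corrections $O(\epsilon)$, and the deep molecules are absent. The natural density variable is

$$
\nu=\frac{2n|g'|}{E_b}\simeq\frac{72\pi n}{\kappa^4|a'|}.\tag{9}
$$

Mean-field theory becomes accurate when the soft modes lie on a thin shell, as Brazovskii observed for a classical field [14]. We check this here at fixed $\nu$.

Expand the grand potential about a uniform Hartree-Fock-Bogoliubov (HFB) state without an atomic condensate, with temperature and excitation gap of order $\gamma^2$. An external pair field may be included to fix the order parameter. Self-consistency cancels all lines that begin and end at the same vertex.

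In the remaining propagators, the angular integral gives a factor $O(1/(1+\kappa r))$. The radial integral extends over a width $\max(\gamma,\tau^{-1/2})$, limited by the cutoff. For imaginary times $0<\tau<1/T$,

$$
|G({\bf r},\tau)|\le \frac{\kappa\gamma}{r+\kappa^{-1}}\,\varrho(\gamma r)\,h(\tau),\tag{10}
$$

where $\varrho$ is bounded and rapidly decreasing. For normal lines $h=(\gamma^2\tau+\epsilon^2)^{-1/2}$, and for anomalous lines $h=1$.

Consider a connected diagram with $\ell\geq2$ vertices and $2\ell$ lines, and order the vertices around the time circle. At most two normal lines start at each vertex, and each spans at least the time gap $\tau_i$ that follows it. The time factors are therefore bounded by a constant times $\prod_i h(\tau_i)^2$. The largest gap contributes $O(1)$, and integration over the others gives $O([\gamma^{-2}\ln(1/\epsilon)]^{\ell-1})$.

The spatial integral is bounded by one of three-dimensional $\phi^4$ theory with mass $\gamma$ and cutoff $\kappa$. Shrinking a subdiagram with $i\ge2$ vertices and $e$ external legs gives the power $i-3+e/2$ of its size. The only divergences are thus $(i,e)=(2,0)$, which is linear, and $(3,0)$ and $(2,2)$, which are logarithmic. The integral is $O(\kappa)$ for $\ell=2$, and $O(\gamma^{3-\ell})$ up to logarithms for $\ell\geq3$.

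We multiply these estimates by $(\gamma/\kappa^2)^\ell(\kappa\gamma)^{2\ell}$ and divide by the HFB energy density, which is of order $\kappa^2\gamma^3$. The relative corrections are

$$
O\big(\epsilon\ln(1/\epsilon)\big)\quad(\ell=2),\qquad O(\epsilon^2)\ \text{up to logarithms}\quad(\ell\ge3).\tag{11}
$$

Derivatives of $G$ with respect to the scaled chemical potential and pair field also obey Eq. (10), so the estimate extends to the Landau coefficients. It holds order by order and does not describe the narrow critical region.

### 2.5 Onset of pairing and competing states

In this subsection energies are measured in units of $E_b$ and densities in units of $E_b/|g'|$. As $\epsilon\to0$ only the lower branch survives. With $p=(k-\kappa)/\gamma$, momentum sums become

$$
\int_k\equiv\frac6\pi\int_{-\infty}^\infty dp\int\frac{d\hat{\bf k}}{4\pi}.
$$

Let $\xi=p^2/2+\delta$, where $\delta$ is the band minimum, including the Hartree-Fock shift, measured from the chemical potential. An inter-species pair field of magnitude $\sqrt y$ couples $\bf k$ to $-\bf k$ with strength $\sqrt y\,|\hat k_z|$. The quadratic Hamiltonian has the grand potential

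$$
\Omega(\delta,y)=\int_k\Big[\frac{\omega-\xi}2+T\ln(1-e^{-\omega/T})\Big],\qquad \omega=\sqrt{\xi^2-y\hat k_z^2}.\tag{12}
$$

The density and the pair susceptibility are

$$
N=\partial_\delta\Omega=\int_k\Big[\frac{\xi}{2\omega}\coth\frac\omega{2T}-\frac12\Big],\qquad
\Pi=-\partial_y\Omega=\int_k\frac{\hat k_z^2}{4\omega}\coth\frac\omega{2T}.
$$

In the normal state, write $\delta=\delta_0=xT$. Then

$$
\nu=6\sqrt{2T/\pi}\;{\rm Li}_{1/2}(e^{-x}),\qquad \Pi(\delta_0,0)=\frac{J(x)}{\sqrt{2T}},\tag{13}
$$

where ${\rm Li}$ is the polylogarithm and

$$
J(x)=\frac1\pi\int_{-\infty}^\infty dt\,K(t^2+x),\qquad K(z)=\frac{\coth(z/2)}z.\tag{14}
$$

At fixed $\nu$, $x$ increases with $T$, so $\Pi$ decreases. The pairing condition $\Pi=1$ therefore has a unique solution, given by

$$
T_c=\tfrac12J(x)^2,\qquad \nu=\frac6{\sqrt\pi}J(x)\,{\rm Li}_{1/2}(e^{-x}).\tag{15}
$$

This is the weak-coupling form of the saddle-point condition of Ref. [12].

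At nonzero wavevector, the static pair and in-plane spin susceptibilities are integrals of products of two propagators with radial momenta $p\pm{\bf q}\cdot\hat{\bf k}/2$. By the Cauchy-Schwarz inequality neither exceeds $\Pi(\delta_0,0)$, so no modulated instability comes first.

A first-order transition could still intervene. We exclude this among all Gaussian states with translation-invariant fluctuations and an atomic condensate $\varphi$ that is any finite sum of lower-branch plane waves. Assume

$$
0<\nu<\min\Big(\frac1{16},\frac1{4\alpha}\Big).\tag{16}
$$

*Then the normal state is the unique minimizer of the free energy at density $\nu$ for all $T\ge T_c$. Just below $T_c$, every minimizer is paired, with no magnetization and no atomic condensate. Its order parameter tends to zero as $T\to T_c$.*

The proof has three steps.

**Lower bound on the free energy.** Denote the spatial averages of $\langle\psi_\rho^\dagger\psi_\rho\rangle$, $\langle\psi_\rho^2\rangle$, $\langle\psi_\uparrow\psi_\downarrow\rangle$ and $\langle\psi_\uparrow^\dagger\psi_\downarrow\rangle$ by $\nu_\rho$, $A_\rho$, $A$ and $M$. A gauge transformation and a rotation about $z$ make $A,M\ge0$. Set $y=A^2+M^2$.

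By Wick's theorem the interaction energy is $B+e_\varphi-B_\varphi$, where

$$
B=\frac{2\alpha-1}4\nu^2+\frac{2\alpha+1}4(\nu_\uparrow-\nu_\downarrow)^2+\frac\alpha2\sum_\rho|A_\rho|^2-y.\tag{17}
$$

Here $B_\varphi$ is the same expression for the condensate alone, and $e_\varphi$ is its Gross-Pitaevskii interaction energy. Let $\nu_{0\rho}$ be the mean condensate densities and $\nu_0$ their sum. Jensen's inequality, valid for $\alpha\geq1$, and $|\overline{\varphi_\rho^2}|\le\nu_{0\rho}$ give

$$
e_\varphi\ge\frac\alpha2\sum_\rho\nu_{0\rho}^2-\nu_{0\uparrow}\nu_{0\downarrow},\qquad
B_\varphi\le\frac{3\alpha}2\sum_\rho\nu_{0\rho}^2-\nu_{0\uparrow}\nu_{0\downarrow}.
$$

Hence $e_\varphi-B_\varphi\ge-\alpha\nu_0^2$.

Write $-y=y-2A^2-2M^2$, and regard the last two terms as the energy in a pair field $A$ and a Zeeman field $M$. For any $\delta>\sqrt y$, the Gibbs variational principle bounds the contribution of the fluctuations from below by their grand potential in these fields,

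$$
\Omega(\delta,0)+\frac T2\sum_{l\in\mathbb Z}\int_k\ln\frac{\big|\xi^2+(2\pi lT+iM\hat k_x)^2-A^2\hat k_z^2\big|}{\xi^2+(2\pi lT)^2}.\tag{18}
$$

The modulus is at least the real part. With $Y=\xi^2+(2\pi lT)^2$, the real part is a convex combination of $Y-y\hat k_z^2$ and $Y-y\hat k_x^2$. By concavity of the logarithm and rotational symmetry, expression (18) is at least $\Omega(\delta,y)$. The inequality is strict if $M\ne0$.

The quadratic form acting on the condensate has eigenvalues $\xi\pm(A^2\hat k_z^2+M^2\hat k_x^2)^{1/2}\ge\delta-\sqrt y$. Dropping the two nonnegative middle terms of Eq. (17), we find that the free-energy density obeys

$$
f\ge\frac{2\alpha-1}4\nu^2+\big[y+\Omega(\delta,y)-\delta\nu\big]+\nu_0\big(\delta-\sqrt y-\alpha\nu_0\big).\tag{19}
$$

**Choice of $\delta$.** Since $\coth>1$, we have $\Pi(\delta_0,0)>(2\delta_0)^{-1/2}$. Thus $\delta_0>1/2$ for $T\ge T_c$, and by continuity also slightly below $T_c$. Equation (13) then gives $\nu>6e^{-x}/\sqrt{\pi x}$, so $\nu<1/16$ forces $x>3.3$. Consequently $\chi=-\partial_\delta N(\delta_0,0)$ satisfies

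$$
\chi\sqrt{\delta_0}=6\sqrt{2x/\pi}\;{\rm Li}_{-1/2}(e^{-x})<0.34.\tag{20}
$$

From $\omega\leq\xi$ and $\xi/\omega\ge1+y\hat k_z^2/2\xi^2$ we obtain

$$
N(\delta,y)\ge N(\delta,0)+y\,(2\delta)^{-3/2}.
$$

The right side is at least $\nu$ at $\delta=\max(\delta_0,\sqrt y)$, and $N$ decreases to zero as $\delta$ grows. Hence $N(\delta,y)=\nu$ has a unique solution $\delta(y)\ge\delta_0$, which we use in Eq. (19). Convexity of $N(\delta,0)$ gives

$$
y\le(2\delta)^{3/2}\min\{\nu,\ \chi(\delta-\delta_0)\}.\tag{21}
$$

This has two consequences. First, $\sqrt y\le2\delta\sqrt\nu<\delta/2$, so $\delta-\sqrt y>1/4>\alpha\nu$. The last term of Eq. (19) is therefore positive unless $\nu_0=0$.

Second, $y\le\delta^2-\delta_0^2$. For $\delta\le2\delta_0$ this follows from Eqs. (20) and (21), because $(2\delta)^{3/2}/(\delta+\delta_0)\le\frac83\sqrt{\delta_0}$. For $\delta>2\delta_0>1$ it follows from $\nu(2\delta)^{3/2}<\frac34\delta^2$.

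**Minimization.** Let $\Phi(y)$ be the square bracket in Eq. (19), so that $\Phi'(y)=1-\Pi(\delta(y),y)$. For $y>0$, the inequality $y\le\delta^2-\delta_0^2$ implies $\omega>p^2/2+\delta_0$ almost everywhere. Since $K$ is decreasing,

$$
\Phi'(y)>1-\Pi(\delta_0,0)\qquad(y>0).\tag{22}
$$

For $T\ge T_c$ the only minimum is thus $y=0$, and only the normal state attains the bound.

Just below $T_c$ we have $\Phi'(0)<0$, while $\Phi'\to1$ as $y\to\infty$. The minimum then lies at some $y>0$ with $\Pi=1$. The thermal state of Eq. (12) is self-consistent there and attains the bound, so every minimizer has $\nu_0=M=0$ and $\nu_\uparrow=\nu_\downarrow$. Finally, Eq. (22) at $T_c$ shows that the minimizing $y$ tends to zero as $T\to T_c$. This completes the proof.

We next check local stability against density changes. At fixed chemical potential $\mu$, measured from the band minimum, the potential is $y+\Omega(\delta,y)-(\delta+\mu)^2/(2\alpha-1)$, taken stationary in $\delta$. Its second derivative in $y$ is positive at the transition if and only if

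$$
\frac2{2\alpha-1}<R(x)\equiv\frac{\Omega_{y\delta}^2}{|\Omega_{yy}|}-\chi=\frac{10J'^2}{3JI}-\frac{12\,{\rm Li}_{-1/2}(e^{-x})}{\sqrt\pi\,J},\tag{23}
$$

where $I(x)=-\pi^{-1}\int dt\,K'(t^2+x)/(t^2+x)$.

We have $I\le|J'|/x$. Rescaling $t$ by $\sqrt x$ shows that $\sqrt xJ$ is decreasing, so $x|J'|\ge J/2$. Hence $R\ge5/3-\chi>1$ in the range (16), and Eq. (23) holds throughout that range when $\alpha\ge3/2$.

As $x\to\infty$, $J\simeq x^{-1/2}$ and $I\simeq\frac38x^{-5/2}$, so $R\to20/9$ and the condition becomes $\alpha>19/20$. As $x\to0$, $J\simeq x^{-3/2}$ and $I\simeq\frac54x^{-7/2}$, so $R\to0$. The continuous line therefore ends at a tricritical point at finite $\nu$, unless a first-order transition cuts it off earlier.

### 2.6 Critical temperature beyond the molecular limit

We return to the units of Sec. 2.1. Thermal molecules make up a fraction $O(\epsilon^2)$ of the gas at fixed $\nu$, but they must be kept as $\nu\to0$.

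In that regime $T_c\ll E_b$, the atomic fugacity is small, and interaction shifts of order $gn$ are much less than $T_c$. The residual forces on a molecule have strength $O(g)$ and range $1/\gamma$. Since $g\gamma\sim\epsilon^2$, they are perturbative. To leading order the density is then that of free atoms plus the bound-state contribution of the ladder sum [15], and molecules condense at $2\delta_0=E_b$. This condition agrees with Eq. (15) at large $x$.

The two descriptions overlap for $\epsilon^2\ll\nu\ll1$. Matching them gives

$$
\boxed{\;T_c=\frac{E_b}2J(x)^2,\qquad
n=\Big(\frac{T_c}{2\pi}\Big)^{3/2}\Big[\zeta(\tfrac32)\,\bar m^{3/2}+\frac{\kappa^2}{T_c}{\rm Li}_{1/2}(e^{-x})\Big]\;}\tag{24}
$$

This parametric equation gives $T_c(n)$ to leading order in $\epsilon$, from $n=0$ through the range (16).

As $n\to0$ it reduces to Eq. (8), which at weak coupling is $T_c=0.144T_a$. Unpaired atoms take over already at $T_c\simeq E_b/[4\ln(1/\epsilon)]$. For $\epsilon^2\ll\nu\ll1$ we have $\nu\simeq6e^{-x}/\sqrt{\pi x}$, and so

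$$
T_c\simeq\frac{E_b}{W\big(72/(\pi\nu^2)\big)},\tag{25}
$$

where $W$ is the Lambert function.

At fixed $\nu$, the ratio $T_c/T_a$ vanishes as $\epsilon^{4/3}$, so the ideal molecular gas overestimates $T_c$ by an unbounded factor. For example, at $\epsilon=0.03$ and $\nu=0.058$, Eq. (24) gives $0.15E_b$, whereas the molecular formula gives $1.9E_b$. The saddle-point formula fails in the opposite limit $n\to0$.

The same calculation gives the leading interaction correction at low density. At $T=0$ and $\nu\to0$, in scaled units, $y\simeq\nu$ and $\Omega_{yy}=-9/20$. The energy density is therefore $-\nu/2+(20\alpha-19)\nu^2/40$, which corresponds to a molecule-molecule coupling $g_M=4g-\frac{19}5|g'|$.

A volume-preserving rescaling makes the molecular mass isotropic, with scattering length $a_M=\bar mg_M/4\pi$. A dilute repulsive Bose gas has $\Delta T_c/T_c=(1.32\pm0.02)\,a_Mn^{1/3}$ [16]. With $\bar m=6.93$, we obtain

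$$
\frac{\Delta T_c}{T_c}\simeq9.2\,\Big(4a-\frac{19}5|a'|\Big)n^{1/3}\qquad(n\to0,\ \epsilon\ll1).\tag{26}
$$

## 3. Summary

We have obtained the exact two-boson dispersion relation with isotropic SOC and a closed formula for the dilute-limit critical temperature. Channel mixing raises $T_c$ from $0.12T_a$ to $0.42T_a$ at the proposed experimental parameters. At weak coupling, Eq. (24) extends the result to the regime where most molecules are dissociated at the transition.

The two-body formulas are exact, and the exclusion of competing states is proved within the stated Gaussian class. The application to the full many-body problem rests on order-by-order power counting and asymptotic matching. We have not located the first-order boundary at higher density or examined coexistence with a much denser phase.
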